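\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cob}{2Cob}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\mathbf{Z}}

\title[Surface gluing via cohomology]{Surface gluing via cohomology in decategorified Heegaard Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manion proved that gluing surfaces along intervals corresponds to taking the tensor product of their decategorified bordered sutured Heegaard Floer invariants, over $\Z$ and with gradings. We give a short proof of this theorem in its full generality, with no case analysis and no induction. The invariant of a surface is a free module of rank one over the exterior algebra of its relative first cohomology, and a single exact sequence determines how both the algebra and the degree of the generator behave under gluing.
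\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{ManionDHA}, Manion showed that the decategorified surface invariants of Zarev's bordered sutured Heegaard Floer theory \cite{Zarev} satisfy a tensor product formula when surfaces are glued along intervals. The formula extends, at the decategorified level, gluing theorems of Douglas--Manolescu \cite{DM} and Manion--Rouquier \cite{ManionRouquier}. It was first obtained over $\F_2$; the main theorem of \cite{ManionSigns} lifts it to $\Z$ and incorporates degrees and parities. The purpose of this paper is to give a simpler proof of that theorem.

We work in the open-closed cobordism category $\Cob^{\ext}$ of Lauda--Pfeiffer \cite{LaudaPfeiffer}, whose objects are ordered finite disjoint unions of oriented intervals and circles. A morphism $F \colon M_1 \to M_2$ is a compact oriented surface whose boundary is divided into $S_+ = M_2 \sqcup (-M_1)$ and a remaining part $S_-$. For an object $M$, let $A(M)$ be the exterior algebra over $\Z$ with one odd generator $E_I$ of degree $-1$ for each interval component $I$ of $M$; this is a super tensor product of copies of $\Z[E]/(E^2)$. Manion assigns to $F$ the $\Q$-graded super abelian group
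\[
\Zb(F) = \Zb^{S_+}_{\delta,\pi}(F) := \left(\Z^{0|1}\right)^{\otimes \pi(F)} \otimes \wedge^* H_1(F,S_+) \{\delta(F)\},
\]
in which the summand coming from $\wedge^k$ has degree $k + \delta(F)$ and parity $k + \pi(F)$. It is a bimodule over $(A(M_2),A(M_1))$; the actions are recalled in Definition~\ref{def:Actions}. The shifts $(\delta,\pi)$ range over a family $\Pi$ given below.

\begin{theorem}[{Manion \cite[Theorem 1.2]{ManionSigns}}]\label{thm:Main}
Suppose that
\[
M_3 \xleftarrow{F'} M_2 \xleftarrow{F} M_1
\]
are morphisms in $\Cob^{\ext}$ and that every component of $M_2$ is an interval. Then for each $(\delta,\pi) \in \Pi$ there is an even, degree-preserving isomorphism of $(A(M_3),A(M_1))$-bimodules
\[
\Zb^{S_+}_{\delta,\pi}(F') \otimes_{A(M_2)} \Zb^{S_+}_{\delta,\pi}(F) \cong \Zb^{S_+}_{\delta,\pi}(F' \circ F).
\]
\end{theorem}

The family $\Pi$ is defined in terms of the following functions of $F$:
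\begin{itemize}
\item $h$, the rank of $H_1(F,S_+)$;
\item $c$, the number of closed components of $F$;
\item $n_+$ and $n_-$, the numbers of non-closed components of $F$ that are disjoint from $S_+$ and from $S_-$ respectively;
\item $s$ and $t$, the numbers of interval and circle components of $S_+$ respectively.
\end{itemize}
Its members are the pairs
\begin{align}
\delta &= -A_1 h + (A_1 - 1) n_+ + A_2 n_- + A_3 c + \tfrac{1}{2}(A_1 - 1) s + A_4 t, \label{eq:Delta} \\
\pi &\equiv h + N_1 n_- + N_2 c + N_3 s + N_4 t \pmod 2, \label{eq:Pi}
\end{align}
with $A_1,\ldots,A_4 \in \Q$ and $N_1,\ldots,N_4 \in \{0,1\}$ arbitrary.

The idea of the proof is to let more operators act. Each $E_I$ acts, up to sign, by contraction with a class $\phi_I \in H^1(F,S_+)$. Once we allow contraction with every class, $\Zb(F)$ becomes a free module of rank one over the ring
\[
R(F) := \wedge^* H^1(F,S_+).
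\]
It is then enough to glue the rings and to keep track of one generator. The group $H^1(F' \circ F,S_+)$ is obtained from $H^1(F',S_+) \oplus H^1(F,S_+)$ by imposing one relation for each glued interval, and these relations are the ones that define the tensor product over $A(M_2)$.

\medskip
\noindent \textbf{Comparing with earlier work.} The proof in \cite{ManionSigns}, which follows the plan of \cite{ManionDHA}, is the only previous proof of Theorem~\ref{thm:Main} that we know of. It converts right actions to left actions and glues one pair of intervals at a time. Each gluing falls into one of seven topological cases, in which an isomorphism is written down in adapted bases of arcs and circles and then checked against the gradings and the remaining actions. The cases reflect the fact that the structure of $\Zb(F)$ as a module over the operators $E_I$ varies with the topology. Over $R(F)$ it does not vary, so we can treat all surfaces and all glued intervals at once. Later work considers larger state spaces \cite{ManionEF} and 3d cobordisms \cite{ManionRutter}.

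The closest precedent for our method is Fink's exterior-algebra model \cite{Fink} of the sutured TQFT of Honda--Kazez--Mati{\'c} \cite{HKM}. In \cite[Section 3.4]{Fink}, for surfaces with sutures on every boundary component, the exact sequence of a triple is used to define a gluing map as an interior product, and the image of this map is found by splitting the sequence and choosing an adapted basis. Our sequence \eqref{eq:LES} is of the same kind. We use it as a presentation of a ring, which requires neither a splitting nor injectivity of the connecting map. Ludewig--Roos \cite[Theorem 2.15]{LudewigRoos} prove an analogous gluing theorem for Fock bimodules over complex Clifford algebras, in which the isomorphism is also specified by its value on one vector. The freeness of an exterior algebra under contractions is classical (it is the algebraic form of Hodge duality). Our proof uses no results from these papers; it needs only standard facts about cohomology and exterior algebras.

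\medskip
\noindent \textbf{Organization.} Section~\ref{sec:Preliminaries} recalls the bimodules and describes them in terms of $R(F)$. We glue the rings in Section~\ref{sec:GluingLemma}, compare the generators in Section~\ref{sec:DegreeParity}, and prove Theorem~\ref{thm:Main} in Section~\ref{sec:MainProof}.

\section{Preliminaries}\label{sec:Preliminaries}

All (co)homology groups and unlabeled tensor products are over $\Z$. We write $|x|$ for the parity of a homogeneous element $x$; signs depend on parities and never on $\Q$-degrees. Fix $(\delta,\pi) \in \Pi$.

\subsection{Sutured surfaces and their cohomology}\label{sec:Surfaces}

Let $F \colon M_1 \to M_2$ be a morphism in $\Cob^{\ext}$, or equivalently a sutured surface in the sense of \cite{ManionSigns}. We take $S_+$ and $S_-$ to be compact, so that they meet in the endpoints of the intervals of $S_+$. The surface may have closed components, and a boundary circle may lie entirely in $S_+$ or in $S_-$. In an expression such as $H^1(F,S_+)$, the symbol $S_+$ refers to the surface written next to it.

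For any pair of spaces, $H^1 = \Hom(H_1,\Z)$ by the universal coefficient theorem. Lefschetz duality \cite[Theorem 3.43]{Hatcher} gives $H_1(F,S_+) \cong H^1(F,S_-)$. Hence $H_1(F,S_+)$ is free of finite rank $h$, and $H^1(F,S_+)$ is its dual.

For an interval component $I$ of $S_+$, let
\[
\phi_I = \phi^F_I \in H^1(F,S_+)
\]
be the functional sending $v \in H_1(F,S_+)$ to the coefficient of $[I]$ in $\partial v \in H_0(S_+)$. If $(F,S_+)$ is triangulated and $1_I$ is the $0$-cochain equal to $1$ on the vertices of $I$ and $0$ elsewhere, then $\phi_I$ is represented by the relative cocycle $d1_I$.

\subsection{Actions by contraction}\label{sec:Actions}

Let $\varepsilon_F$ be the standard generator of $(\Z^{0|1})^{\otimes \pi(F)}$. For an element $z = \varepsilon_F \otimes (v_1 \wedge \cdots \wedge v_k)$ of $\Zb(F)$, let $z_i$ denote the result of deleting the factor $v_i$.

\begin{definition}[{\cite[Section 2.2]{ManionSigns}}]\label{def:Actions}
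The left action of $A(M_2)$ and the right action of $A(M_1)$ on $\Zb(F)$ are given by
\begin{align*}
E_I \cdot z &= (-1)^{\pi(F)} \sum_{i=1}^k (-1)^{i-1} \phi_I(v_i)\, z_i && (I \subset M_2), \\
z \cdot E_I &= \sum_{i=1}^k (-1)^{k-i} \phi_I(v_i)\, z_i && (I \subset M_1).
\end{align*}
\end{definition}

The first formula makes sense for every $\phi \in H^1(F,S_+)$, so we set
\[
\phi z := (-1)^{\pi(F)} \sum_{i=1}^k (-1)^{i-1} \phi(v_i)\, z_i.
\]
Up to a constant sign this operator is the interior product with $\phi$; it is linear in $\phi$ and has square zero. Thus $\Zb(F)$ is a graded left module over the super ring $R(F) = \wedge^* H^1(F,S_+)$, where $H^1(F,S_+)$ is odd and of degree $-1$.

Choose a basis $e_1,\ldots,e_h$ of $H_1(F,S_+)$ and put
\[
\Omega_F := \varepsilon_F \otimes (e_1 \wedge \cdots \wedge e_h).
\]
Up to sign, this element does not depend on the basis.

\begin{proposition}\label{prop:Free}
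The $R(F)$-module $\Zb(F)$ is free on the single generator $\Omega_F$. For homogeneous $z \in \Zb(F)$, we have
\begin{equation}\label{eq:Actions}
E_I \cdot z = \phi_I z \quad (I \subset M_2), \qquad\qquad z \cdot E_I = -(-1)^{|z|} \phi_I z \quad (I \subset M_1).
\end{equation}
\end{proposition}

\begin{proof}
In terms of the dual basis, the monomial $e_{i_1}^* \wedge \cdots \wedge e_{i_r}^*$ acts on $\Omega_F$, up to sign, by deleting $e_{i_1},\ldots,e_{i_r}$. Hence $x \mapsto x\Omega_F$ carries a $\Z$-basis of $R(F)$ bijectively to a $\Z$-basis of $\Zb(F)$. The first formula in \eqref{eq:Actions} holds by definition. The second holds because $(-1)^{k-i} = -(-1)^k(-1)^{i-1}$ and $|z| \equiv k + \pi(F)$.
\end{proof}

\begin{example}
As an illustration, let $\Pc$ be a disk with incoming intervals $I_1,\ldots,I_p$ and one outgoing interval $I_0$, and take $A_1 = 1$ and $N_3 = 0$. Then $\Omega_{\Pc}$ is even of degree zero, and $H^1(\Pc,S_+) = H^0(S_+)/H^0(\Pc)$ is generated by the classes $\phi_{I_j}$ with the one relation $\sum_{j=0}^p \phi_{I_j} = 0$. By \eqref{eq:Actions}, sending $E_{I_j} \mapsto -\phi_{I_j}$ for $j \geq 1$ identifies $\Zb(\Pc) \cong R(\Pc)$ with the right regular module of $(\Z[E]/(E^2))^{\otimes p}$. The relation says that $E_{I_0}$ acts on the left as the iterated coproduct $E_{I_1} + \cdots + E_{I_p}$. This recovers the computation in \cite[Section 2.3]{ManionSigns}.
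\end{example}

\section{The gluing theorem via cohomology}

Let $F'$ and $F$ be as in Theorem~\ref{thm:Main} and put $G = F' \circ F$. We regard $F'$ and $F$ as subsurfaces of $G$ that meet in $M_2$. The $S_+$ boundary of $G$ consists of $M_3$ and $M_1$.

\subsection{The gluing lemma}\label{sec:GluingLemma}

For abelian groups $V'$, $V$ and a subgroup $K \subset V$, the universal property of exterior algebras gives
\begin{equation}\label{eq:Exterior}
\wedge^*(V' \oplus V) = \wedge^* V' \otimes \wedge^* V, \qquad \wedge^*(V/K) = (\wedge^* V)/(K),
\end{equation}
where $\otimes$ is the tensor product of super rings and $(K)$ is the ideal generated by $K$; see \cite[Chapter III, \S 7]{Bourbaki}. Let $J$ be the ideal of $R(F') \otimes R(F)$ generated by the elements
\[
\theta_I := \phi_I^{F'} \otimes 1 + 1 \otimes \phi_I^F \qquad (I \subset M_2).
\]

\begin{lemma}\label{lem:Rings}
There is an isomorphism of graded super rings
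\[
\bigl(R(F') \otimes R(F)\bigr)/J \cong R(G)
\]
that sends $\phi_I^{F'} \otimes 1$ to $\phi_I^G$ for $I \subset M_3$, and sends $1 \otimes \phi_I^F$ to $\phi_I^G$ for $I \subset M_1$.
\end{lemma}

\begin{proof}
Triangulate $G$ so that $F'$, $F$, and the $M_j$ are subcomplexes. A cochain on $(G,S_+)$ that vanishes on $M_2$ is the same thing as a cochain on $(F',S_+)$ together with a cochain on $(F,S_+)$. We therefore have a short exact sequence of complexes
\[
0 \to C^*(F',S_+) \oplus C^*(F,S_+) \to C^*(G,S_+) \to C^*(M_2) \to 0.
\]
Since $M_2$ is a union of intervals, $H^1(M_2) = 0$, and we obtain an exact sequence
\begin{equation}\label{eq:LES}
\begin{aligned}
0 &\to H^0(F',S_+) \oplus H^0(F,S_+) \to H^0(G,S_+) \to H^0(M_2) \\
&\xrightarrow{\beta} H^1(F',S_+) \oplus H^1(F,S_+) \xrightarrow{q} H^1(G,S_+) \to 0.
\end{aligned}
\end{equation}

For an interval $I$ of any $M_j$, restrict the cochain $d1_I$ on $G$ to $F'$ and to $F$. When $I \subset M_2$ this computes the connecting map: $\beta(1_I) = (\phi_I^{F'},\phi_I^F)$. When $I \subset M_3$ the restriction to $F$ is zero, so $q(\phi_I^{F'},0) = \phi_I^G$. In the same way, $q(0,\phi_I^F) = \phi_I^G$ when $I \subset M_1$.

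Thus $q$ is onto, with kernel spanned by the pairs $(\phi_I^{F'},\phi_I^F)$ for $I \subset M_2$. By \eqref{eq:Exterior}, $\wedge^* q$ induces the required isomorphism.
\end{proof}

\subsection{Degree and parity}\label{sec:DegreeParity}

Counting ranks in the same sequence takes care of the gradings.

\begin{lemma}\label{lem:Generators}
The elements $\Omega_{F'} \otimes \Omega_F$ and $\Omega_G$ have the same degree and the same parity.
\end{lemma}

\begin{proof}
By \eqref{eq:Delta} and \eqref{eq:Pi}, the generator $\Omega$ of any surface has degree and parity
\begin{align*}
\delta + h &= (1 - A_1)\bigl(h - n_+ - \tfrac{1}{2}s\bigr) + A_2 n_- + A_3 c + A_4 t, \\
\pi + h &\equiv N_1 n_- + N_2 c + N_3 s + N_4 t \pmod 2.
\end{align*}
Write $\Delta f = f(G) - f(F') - f(F)$ for a function $f$ of surfaces, and let $m$ be the number of components of $M_2$. Then $\Delta s = -2m$ and $\Delta t = 0$.

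In each of $F'$, $F$, and $G$, the endpoints of the intervals of $M_2$ lie in $S_-$. A component that misses $S_-$ therefore misses $M_2$, and such components are the same before and after gluing. Hence $\Delta c = \Delta n_- = 0$.

Finally, $\rk H^0(F,S_+) = c + n_+$ for every surface, so the alternating sum of ranks in \eqref{eq:LES} gives $\Delta h - \Delta n_+ = -m$. Thus $\Delta(h - n_+ - \frac{1}{2}s) = 0$, and the displayed formulas give $\Delta(\delta + h) = 0$ and $\Delta(\pi + h) \equiv 0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}\label{sec:MainProof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $R(F') \otimes R(F)$ act on $X := \Zb(F') \otimes \Zb(F)$ by the usual rule
\[
(r' \otimes r)(z' \otimes z) = (-1)^{|r||z'|}\, r'z' \otimes rz.
\]
By Proposition~\ref{prop:Free}, $X$ is free on the generator $\Omega_{F'} \otimes \Omega_F$. For $I \subset M_2$ and homogeneous $z'$ and $z$, formula \eqref{eq:Actions} gives
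\[
(z' \cdot E_I) \otimes z - z' \otimes (E_I \cdot z) = -(-1)^{|z'|}\, \theta_I (z' \otimes z).
\]
Since the $E_I$ generate $A(M_2)$, the left sides span the subgroup of relations defining the tensor product over $A(M_2)$. The right sides span $\sum_I \theta_I X$, which equals $JX$ by supercommutativity. Hence
\[
\Zb(F') \otimes_{A(M_2)} \Zb(F) = X/JX.
\]
By Lemma~\ref{lem:Rings}, this quotient is a free $R(G)$-module on the class of $\Omega_{F'} \otimes \Omega_F$. As $\Zb(G)$ is a free $R(G)$-module on $\Omega_G$, there is an $R(G)$-linear isomorphism
\[
\Psi \colon X/JX \to \Zb(G), \qquad \Psi(\Omega_{F'} \otimes \Omega_F) = \Omega_G.
\]
It is even and degree-preserving by Lemma~\ref{lem:Generators}.

It remains to compare the outer actions. For $x = z' \otimes z$, formula \eqref{eq:Actions} and Lemma~\ref{lem:Rings} show that in $X/JX$ we have
\begin{align*}
E_I \cdot x &= \phi_I^{F'} z' \otimes z = \phi_I^G x && (I \subset M_3), \\
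x \cdot E_I &= -(-1)^{|z|}\, z' \otimes \phi_I^F z = -(-1)^{|x|} \phi_I^G x && (I \subset M_1).
\end{align*}
These are the formulas \eqref{eq:Actions} for $G$. Being even and $R(G)$-linear, $\Psi$ is therefore an isomorphism of $(A(M_3),A(M_1))$-bimodules.
\end{proof}

\begin{remark}
The map $q$ in \eqref{eq:LES} is the natural map $H^1(G,S_+ \cup M_2) \to H^1(G,S_+)$, so it does not depend on the triangulation. The only choices entering $\Psi$ are the signs of the three generators $\Omega$. Thus $\Psi$ is canonical up to one overall sign, and its reduction modulo $2$ is canonical.
\end{remark}

\begin{remark}
The proof also shows where gluing along circles goes wrong. If $M_2$ contains a circle, then $H^1(M_2) \neq 0$ and $q$ need not be onto. This happens, for example, when two annuli are glued to form a torus.
\end{remark}

\end{document}
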